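\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oP}{\overline{\Pi}}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ui}{U^{\leftarrow}}

\title{On the limit laws of positive self-similar Markov processes at large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caballero and Rivero proved that, for an increasing $1/\alpha$-self-similar Markov process $X$, the ratio $\log(X(t)/t^{1/\alpha})/\log t$ has a weak limit exactly when the Laplace exponent of the underlying subordinator is regularly varying at $0$. We remove from this theorem both the monotonicity of the paths and the choice of normalization. The equivalence holds for every positive self-similar Markov process that never reaches $0$, with the ascending ladder height process in place of the subordinator. When the ladder height has infinite mean, the same condition is necessary and sufficient for \emph{some} monotone function of $X(t)$ to have a non-degenerate limit law after \emph{some} centering and scaling. All the limit laws that arise are determined. The main step is a converse to the Dynkin--Lamperti theorem for arbitrary monotone normalizations.
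\end{abstract}

\section{Introduction}

Let $X=\{X(t),t\ge0\}$ be a positive self-similar Markov process (pssMp) of index $1/\alpha$, $\alpha>0$, and write $\p_y$ for its law when started at $y>0$. We suppose that $X$ is not constant and never reaches $0$. Its paths need not be monotone. By Lamperti's transformation \cite{La}, these processes correspond to the unkilled real L\'evy processes $(\xi,\pr)$ with $\limsup_{s\to\infty}\xi_s=\infty$. Namely, $\p_y$ is the law of
$$y\exp\{\xi_{\tau(t/y^\alpha)}\},\quad t\ge0,\qquad\text{where $\tau$ is the inverse of}\quad C_s=\int_0^se^{\alpha\xi_u}\dd u.$$
We denote by $H$ the ascending ladder height subordinator of $\xi$, by $\phi$ its Laplace exponent and by $U(x)=\int_0^\infty\pr(H_s\le x)\dd s$ its renewal function. If $X$ is increasing one may take $H=\xi$.

When $\er(H_1)<\infty$ and $\xi$ is not arithmetic, $t^{-1/\alpha}X(t)$ converges in law to a $]0,\infty[$-valued random variable. This was proved by Bertoin and Caballero \cite{BC} for increasing processes and, following \cite{BY,CC}, by Chaumont, Kyprianou, Pardo and Rivero \cite[Theorem 4]{CKPR} in general; see also \cite{DDK}.

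The case of infinite mean was studied by Caballero and Rivero \cite{CR}, for increasing $X$. Their main theorem says that $\log(X(t)/t^{1/\alpha})/\log t$ converges in law if and only if $\phi$ is regularly varying at $0$. They then asked whether another normalization could succeed when this one fails. Their Theorem 2 gives a negative answer for the replacement of $\log t$ by a function $h(t)$ such that $h(t)/\log t$ tends to $0$ or to $\infty$. This leaves out non-monotone processes, other scalings, other centerings, and transformations other than the logarithm. Our main result covers all of these.

\begin{teo}\label{th:1}
Let $X$ be a pssMp as above and let $y>0$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is regularly varying at $0$ with some index $\beta\in[0,1]$.
\item[(ii)] Under $\p_y$, $\log(X(t)/t^{1/\alpha})/\log t$ converges in law in $[-\infty,\infty]$, as $t\to\infty$, to a random variable $V$.
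\end{itemize}
If $\er(H_1)=\infty$, they are also equivalent to the following one.
\begin{itemize}
\item[(iii)] There exist a non-decreasing function $g:\,]0,\infty[\,\to\re$, functions $a(t)\in\re$ and $b(t)>0$, and a non-degenerate real random variable $Y$ such that, under $\p_y$,
\begin{equation}\label{eq:main}
\frac{g(X(t))-a(t)}{b(t)}\xrightarrow[t\to\infty]{\rm Law}Y.
\end{equation}
\end{itemize}
In (ii), $V=0$ if $\beta=1$, $V=\infty$ if $\beta=0$, and for $\beta\in\,]0,1[$ the density of $V$ is
\begin{equation}\label{eq:density}
\frac{\alpha^{1-\beta}\sin(\pi\beta)}{\pi}\,v^{-\beta}(1+\alpha v)^{-1},\qquad v>0.
\end{equation}
\end{teo}

No regularity is required of $a$ and $b$, and none of $g$ beyond monotonicity. By a theorem of Rivero \cite{Ri}, condition (i) can be read directly on $\xi$: it is equivalent to Sina\u{\i}'s condition, $\int_0^\infty\pr(z<\xi_s\le\lambda z)\,\dd s/s\to\beta\log\lambda$ as $z\to\infty$, for every $\lambda>1$.

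\begin{remark}
Formula (\ref{eq:density}) corrects the density printed in the arXiv version of \cite{CR}, whose total mass is $\beta/2$. The proof there also leads to twice the right variable, because the first passage identity for a process started at $1$ is applied, in the notation of that paper, at the level $\log(b(x)/x^2)$ instead of $\log(b(x)/x)$.
\end{remark}

We next describe what can occur in (iii). Call $g$ \emph{admissible} if (\ref{eq:main}) holds for some $a$, $b$ and non-degenerate $Y$. Put $\Ui(u)=\inf\{z\ge0:U(z)>u\}$ and, for $v>0$,
$$h_\gamma(v)=v^\gamma/\gamma\quad(\gamma\neq0),\qquad h_0(v)=\log v.$$
For $\beta\in\,]0,1[$ let $Z_\beta$ have the Beta$(\beta,1-\beta)$ law and put $W_\beta=Z_\beta^{-\beta}$. Let $1/W_0$ be uniform on $]0,1[$.

\begin{teo}\label{th:2}
Assume that $\er(H_1)=\infty$ and that $\phi$ is regularly varying at $0$ with index $\beta$.
\begin{itemize}
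\item[(a)] Let $\beta<1$. A non-decreasing function $g$ is admissible if and only if $g_*(u)=g(\exp\Ui(u))$ satisfies
\begin{equation}\label{eq:erv}
\lim_{u\to\infty}\frac{g_*(vu)-g_*(u)}{\ell(u)}=h_\gamma(v)-h_\gamma(1),\qquad v>0,
\end{equation}
for some $\gamma\in\re$ and some positive function $\ell$. In that case $Y$ has the law of an increasing affine function of $h_\gamma(W_\beta)$. Every $\gamma\in\re$ occurs.
\item[(b)] Let $\beta=1$. The laws that occur in (\ref{eq:main}) are exactly those carried by two points, and every admissible $g$ is bounded above.
\end{itemize}
\end{teo}

Taking for $g$ the logarithm gives a complete answer to the question of \cite{CR}.

\begin{cor}\label{cor:1}
Assume that $\er(H_1)=\infty$. There exist $a$ and $b$ such that $(\log X(t)-a(t))/b(t)$ has a non-degenerate real limit in law if and only if $\phi$ is regularly varying at $0$ with an index in $]0,1[$. There are never $a$ and $b$ such that $(X(t)-a(t))/b(t)$ has such a limit.
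\end{cor}

These results rest on two propositions. The first says that at time $t$ the process is still where it landed when it first exceeded $t^{1/\alpha}$. Put
$$T_b=\inf\{t>0:X(t)>b\},\qquad\varsigma_x=\inf\{s>0:\xi_s>x\},\qquad S_x=\xi_{\varsigma_x}.$$

\begin{prop}\label{prop:1}
If $\er(H_1)=\infty$, then $X(t)/X(T_{t^{1/\alpha}})\to1$ in $\p_y$-probability, and
$$\lim_{t\to\infty}\ \sup_{z\in\re}\ \bigl|\p_y(\log X(t)\le z)-\pr(S_{\alpha^{-1}\log t}\le z)\bigr|=0.$$
\end{prop}

Since $S_x$ is also the position of $H$ at its first passage above $x$, the problem becomes one about subordinators. The second proposition solves it and is the core of the paper.

\begin{prop}\label{prop:2}
Let $H$ be a subordinator with infinite mean and let $G:\re\to\re$ be non-decreasing. Assume that, for some functions $a(x)\in\re$ and $b(x)>0$,
\begin{equation}\label{eq:hyp}
\frac{G(S_x)-a(x)}{b(x)}\xrightarrow[x\to\infty]{\rm Law}Y,
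\end{equation}
where $Y$ is real and non-degenerate. Then $\phi$ is regularly varying at $0$. If $Y$ takes only two values, the index is $1$ and $G$ is bounded above. Otherwise the index is smaller than $1$.
\end{prop}

The classical Dynkin--Lamperti theorem \cite[Theorem III.6]{Be}, \cite[\S8.6]{BGT} treats $G(z)=z$ and $a(x)=b(x)=x$. Non-linear normalizations under a regular variation hypothesis are also known; see Erickson \cite{Er} for index $1$, and Kabluchko and Marynych \cite{KM} for index $0$. What is new in Proposition \ref{prop:2} is that regular variation is forced by any such limit theorem. The closest converse that we know is Kevei's recent solution \cite{Ke} of the Dynkin--Lamperti problem: if the product of the renewal function and the tail of the step distribution has a positive limit, then the tail is regularly varying. Like him, we work with subsequential limits and treat separately the case where this product approaches $1$. His theorem could replace our Lemmas \ref{lem:slow} and \ref{lem:reg} when $\gamma\le0$. When $\gamma>0$, the case that contains the logarithm, convergence of the product is not known beforehand. The role played by extreme value theory recalls the work of Balkema and de Haan \cite{BdH} on residual lifetimes. Bounding passage times of $X$ by means of ladder potentials is an idea used in \cite{DDK}.

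Sections \ref{sec:1} and \ref{sec:2} prove the two propositions, Section \ref{sec:3} deduces the theorems and the corollary, and Section \ref{sec:4} contains some comments.

\section{Proof of Proposition \ref{prop:1}}\label{sec:1}

We begin with standard facts about subordinators, for which we refer to \cite[Chapter III]{Be}. Let $d$ be the drift of $H$, $\Pi$ its L\'evy measure and $\oP(x)=\Pi]x,\infty[$. We also write $U$ for the renewal measure, set $U(x)=0$ for $x<0$, and put
$$F(x,z)=\pr(S_x>z),\qquad\theta(x)=U(x)\oP(x),\qquad m(x)=d+\int_0^x\oP(s)\dd s.$$
An interval of length $r$ has $U$-measure at most $U(r)$. Thus $U$ is subadditive and its jumps are bounded, so that $U(\Ui(u))\sim u$ as $u\to\infty$. By the Markov property, if $x\le x'$ then $S_{x'}=S_x$ on $\{S_x>x'\}$, while on the complement $S_{x'}=S_x+S'_{x'-S_x}$ with $S'$ an independent copy of $S$. For $I\subset\,]x,\infty[$ and $z>x$, the compensation formula gives
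\begin{equation}\label{eq:comp}
\pr(S_x\in I)=\int\Pi(\dd s)\,U\bigl([0,x]\cap(I-s)\bigr),\qquad F(x,z)=\int_{[0,x]}\oP(z-w)U(\dd w).
\end{equation}
Hence $\theta\le1$,
\begin{equation}\label{eq:sand}
U(x)\oP(z)\le F(x,z)\le U(x)\oP(z-x),
\end{equation}
and $x\mapsto F(x,z)/U(x)$ is non-decreasing on $]0,z[$. The identity $U(z)-U(x)=\er\,U(z-S_x)$ gives, for $z\ge x$ and $r\ge0$,
\begin{equation}\label{eq:hit}
\pr(S_x\le z-r)\,U(r)\le U(z)-U(x)\le\pr(S_x\le z)\,U(z-x).
\end{equation}
In particular $F(x,z)\le U(x)/U(z)$. If $\er(H_1)=\infty$, the renewal theorem says that $U(x+1)-U(x)\to0$. By (\ref{eq:hit}) and the Markov property it follows that
\begin{equation}\label{eq:spread}
\lim_{x\to\infty}\ \sup_z\ \pr(z\le S_x\le z+r)=0,\qquad r>0.
\end{equation}

We shall also use that $U(x)\asymp x/m(x)$, together with Karamata's theorems \cite{BGT}. Regular variation of $\phi$ at $0$ with index $\beta$ is equivalent to that of $U$ at $\infty$ with index $\beta$, and to that of $m$ with index $1-\beta$. It implies that $\theta(x)\to\sin(\pi\beta)/(\pi\beta)$, read as $1$ for $\beta=0$. Conversely, if $\theta\to0$ then $x\oP(x)/m(x)\to0$, so $m$ is slowly varying.

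Finally, the Wiener--Hopf factorization yields a constant $k>0$ such that, for $f\ge0$,
\begin{equation}\label{eq:occ}
\er\int_0^{\varsigma_x}f(\xi_s)\dd s=k\int_{[0,x]}U(\dd w)\int_{[0,\infty[}\widehat U(\dd z)f(w-z),
\end{equation}
where $\widehat U$ is the renewal measure of the descending ladder heights; see \cite[Theorem VI.20]{Be}. For compound Poisson $\xi$ this is the corresponding formula for random walks, with strict ascending and weak descending ladder heights. The $\widehat U$-measure of unit intervals is bounded.

\begin{proof}[Proof of Proposition \ref{prop:1}]
By scaling, it is enough to prove the first assertion for $y=1$. Put $x=\alpha^{-1}\log t$ and $T=T_{t^{1/\alpha}}=C_{\varsigma_x}$. By (\ref{eq:occ}), the renewal theorem and dominated convergence,
$$\er(T)/t=\text{const}\cdot\int_{[0,x]}e^{-\alpha(x-w)}U(\dd w)\longrightarrow0.$$
So $T\le t$ with probability tending to $1$. On this event, the Markov and scaling properties give $X(t)/X(T)=X'((t-T)e^{-\alpha S_x})$, where $X'$ has law $\p_1$ and is independent of $(T,S_x)$. The time at which $X'$ is evaluated is at most $e^{-\alpha(S_x-x)}$, which tends to $0$ in probability by (\ref{eq:spread}). Right continuity of $X'$ at $0$ gives the first assertion.

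Under $\p_y$ we have $\log X(T)=\log y+S_{x-\log y}$, and $\pr(S_{x-\log y}\neq S_x)\to0$ by (\ref{eq:spread}). Thus $\log X(t)-S_x\to\log y$ in probability, and (\ref{eq:spread}) gives the second assertion.
\end{proof}

\section{Proof of Proposition \ref{prop:2}}\label{sec:2}

Throughout this section $\er(H_1)=\infty$ and (\ref{eq:hyp}) holds. The argument is organized by the behaviour of $\theta$. Lemmas \ref{lem:drift} and \ref{lem:two} show that $\theta$ either tends to $0$ or stays away from $0$. In the second case, Lemma \ref{lem:limit} identifies $G$ asymptotically in terms of $\oP$, and Lemmas \ref{lem:slow} and \ref{lem:reg} deduce regular variation. We first compare the normalizations at two levels.

\begin{lemma}\label{lem:types}
Let $x_n\le x_n'$ with $x_n\to\infty$, and put $A_n=(a(x_n')-a(x_n))/b(x_n)$ and $B_n=b(x_n')/b(x_n)$. If $\pr(S_{x_n}\le x_n')\to0$, then $A_n\to0$ and $B_n\to1$. If $\limsup\pr(S_{x_n}\le x_n')<1-\max_y\pr(Y=y)$, then $A_n$, $B_n$ and $1/B_n$ are bounded.
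\end{lemma}

\begin{proof}
Let $Y_n$ and $Y_n'$ be the left-hand side of (\ref{eq:hyp}) at $x_n$ and $x_n'$. Outside $\{S_{x_n}\le x_n'\}$ we have $Y_n=A_n+B_nY_n'$. The first claim is therefore the convergence of types theorem. For the second, if $B_n\to0$ along a subsequence, then $Y_n$ is within $o(1)$ of $A_n$ with a probability exceeding the largest atom of $Y$, which is impossible. The case $B_n\to\infty$ is symmetric, and $A_n$ is then bounded by tightness.
\end{proof}

\begin{lemma}\label{lem:drift}
If $\liminf_{x\to\infty}\theta(x)=0$, then $Y$ takes only two values.
\end{lemma}

\begin{proof}
Choose $r_n\to\infty$ with $\theta_n:=\theta(r_n)\to0$, and fix $p\in\,]0,1[$. By (\ref{eq:sand}), $F(s,s+r_n)\le\theta_n$ for $s\le r_n$. Let $x_n$ be the largest multiple $x$ of $r_n$ such that $\pr(S_x\le x+r_n)\ge p$. For large $n$ it is at least $r_n$, and it is finite by (\ref{eq:spread}). Put $x_n'=x_n+r_n$ and $x_n''=x_n+2r_n$. By the Markov property, $\pr(S_{x_n}\le x_n',\,S_{x_n'}>x_n'')\le\theta_n$. Hence
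$$0\le F(x_n',z)-F(x_n,z)\le\theta_n\qquad\text{for }z\ge x_n'',$$
and, by the maximality of $x_n$,
$$p\le\pr(S_{x_n}\le x_n')\le\pr(S_{x_n}\le x_n'')<p+\theta_n.$$

Let $Q_x$ and $q$ be the quantile functions of $S_x$ and $Y$. In what follows $s$ and $s'$ are continuity points of $q$, so that $(G(Q_x(s))-a(x))/b(x)\to q(s)$. If $p<s<s'$, the two displays show that $Q_{x_n}(s)\le Q_{x_n'}(s)\le Q_{x_n}(s')$ for large $n$. Therefore $(G(Q_{x_n'}(s))-a(x_n))/b(x_n)\to q(s)$ for $s>p$.

Suppose that $q$ is not constant on $]p,1[$. Using two points where it takes different values, we get $A_n\to0$ and $B_n\to1$, in the notation of Lemma \ref{lem:types}. For any $s,s'<p$ we have $Q_{x_n}(s')\le x_n'\le Q_{x_n'}(s)$, and so $q(s')\le q(s)$. Thus, for every $p$, the function $q$ is constant on $]0,p[$ or on $]p,1[$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:two}
If $Y$ takes only two values, then $G$ is bounded above and $\theta(x)\to0$.
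\end{lemma}

\begin{proof}
We may suppose that $\pr(Y=0)=p=1-\pr(Y=1)$. For a large integer $x$, let $x'$ be the first integer after $x$ such that $|A|+|B-1|\ge1/4$, where $A=(a(x')-a(x))/b(x)$ and $B=b(x')/b(x)$. It exists, since otherwise $G(S_k)$, which tends to $\sup G$, would have a non-degenerate limit law along a subsequence. By (\ref{eq:spread}) and Lemma \ref{lem:types} applied to consecutive integers, $|A|+|B-1|\to1/4$ as $x\to\infty$.

Write $\widetilde G=(G-a(x))/b(x)$. With probability tending to $1$, $\widetilde G(S_x)$ is close to $0$ or $1$, and $\widetilde G(S_{x'})$ is close to $A$ or $A+B$. As $S_{x'}\ge x'$, we have $\widetilde G(x')\le A+o(1)$. So when $\widetilde G(S_x)$ is close to $1$ we have $S_x>x'$ and $S_{x'}=S_x$. This forces $A+B\to1$. Moreover $A\ge-o(1)$, because $S_{x'}\ge S_x$. Hence $A\to1/8$ and $B\to7/8$. When $\widetilde G(S_x)$ is close to $0$ we must then have $S_{x'}\ne S_x$, so $\pr(S_x\le x')\ge p-o(1)$.

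Define $x_{j+1}=x_j'$, starting from a large $x_0$. The sequence $b(x_j)$ decays geometrically, so $a(x_j)$ converges. Since $G(x_j)\le a(x_j)+b(x_j)$ for large $j$, $G$ is bounded above. For fixed $k\ge1$ we have $(G(x_{j+k})-a(x_j))/b(x_j)\le1-(7/8)^k+o(1)$, so $F(x_j,x_{j+k})\ge1-p-o(1)$. Altogether,
\begin{equation}\label{eq:P}
\lim_{j\to\infty}F(x_j,x_{j+k})=1-p,\qquad k\ge1.
\end{equation}
Put $\ell_j=x_{j+1}-x_j$, which tends to $\infty$ by (\ref{eq:spread}). The monotonicity of $F(\cdot,x_{j+3})/U(\cdot)$ and (\ref{eq:P}) give $U(x_{j+2})/U(x_j)\to1$. Then (\ref{eq:hit}) gives $U(\ell_j)=o(U(x_j))$, and subadditivity gives $\ell_j=o(x_j)$. After discarding some terms we may assume that
\begin{equation}\label{eq:P2}
\pr(S_s\le x_{i+1})\ge p/2\qquad\text{whenever }s\le x_i.
\end{equation}

Let $r$ be large and let $j$ be the first index with $\ell_j>r$. If $s\le2r$, then (\ref{eq:P2}) and $\ell_i=o(x_i)$ give $\pr(S_s\le s+r/2)\ge p/2$. If $2r<s\le x_{j-1}$, then (\ref{eq:P2}) gives $\pr(S_{s-2r}\le s)\ge p/2$, because $\ell_i\le r$ for $i<j$. The Markov property and the previous case then give $\pr(S_s\le s+r/2)\ge p^2/4$. By (\ref{eq:hit}),
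$$U]s,s+r]\ge p^2U(r)/8,\qquad0\le s\le x_{j-1}.$$
Inserting this in (\ref{eq:comp}), we obtain
$$\frac{p^2}{8}\,U(r)\,\Pi]2r,x_j]\le\pr(x_j<S_{x_{j-1}}\le x_j+r)\le F(x_{j-1},x_j)-F(x_{j-1},x_{j+1}).$$
The right-hand side tends to $0$ as $r\to\infty$, by (\ref{eq:P}). Also $U(r)\oP(x_j)\le U(\ell_j)/U(x_j)\to0$. Therefore $\theta(2r)\le2U(r)\oP(2r)\to0$.
\end{proof}

These two lemmas prove Proposition \ref{prop:2} when $Y$ takes two values. In the remaining case they allow us to assume, for the rest of the section, that
\begin{equation}\label{eq:c}
c\le\theta(x)\le1,\qquad x\ge1,
\end{equation}
for some $c>0$. The next lemma says that the law of $S_x$ then varies continuously with $\log U(x)$.

\begin{lemma}\label{lem:cont}
If $z\ge x\to\infty$ and $U(z)/U(x)\to1$, then $\pr(S_x\le z)\to0$.
\end{lemma}

\begin{proof}
Let $\omega(\epsilon)=\sup\{\pr(S_x\le x+r):r\ge1,\ U(r)\le\epsilon U(x)\}$. We first show that $\omega(0+)=0$. Let $\epsilon<\delta<1/4$ and take $x,r$ as in the supremum, so that $r<x$. By (\ref{eq:sand}), $F(x/2,2x)\ge\theta(2x)/4\ge c/4$. The interval
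$$I=\{z\le x+r:U(x-z)<\delta U(x)\}$$
lies in $]3x/4,\infty[$, and each of its translates has $U$-measure at most $(\delta+\epsilon)U(x)$. So (\ref{eq:comp}) gives
$$\pr(S_{x/2}\in I)\le(\delta+\epsilon)U(x)\oP(x/4)\le4(\delta+\epsilon).$$
If $S_{x/2}\le x+r$ and $S_{x/2}\notin I$, the conditional probability of $\{S_x\le x+r\}$ is at most $\omega(\epsilon/\delta)$. Hence $\omega(\epsilon)\le4(\delta+\epsilon)+(1-c/4)\,\omega(\epsilon/\delta)$. Letting $\epsilon\to0$ and then $\delta\to0$ gives $\omega(0+)=0$.

Now fix $\epsilon>0$ and, for large $x$, choose $r\ge1$ with $\epsilon U(x)/2\le U(r)\le\epsilon U(x)$. By (\ref{eq:hit}), $\pr(S_x\le z-r)\to0$. With $x'=\max(x,z-r)$ we have $\pr(z-r<S_x\le z)\le\pr(S_{x'}\le x'+r)\le\omega(\epsilon)$.
\end{proof}

Given a sequence $x_n\to\infty$, we write $z_n(v)=\Ui(vU(x_n))$, so that $U(z_n(v))/U(x_n)\to v$.

\begin{lemma}\label{lem:limit}
We have
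\begin{equation}\label{eq:UC}
\oP(z')/\oP(z)\to1\qquad\text{whenever }z\to\infty\text{ and }U(z')/U(z)\to1.
\end{equation}
Moreover, there are $\gamma\in\re$ and an increasing affine image of $Y$, with tail function $\orho$, left endpoint $0$ and right endpoint $y^*\le\infty$, for which the following holds. Every sequence $x_n\to\infty$ has a subsequence along which, for $0<u\le v$ and suitable $a_n\in\re$, $b_n>0$,
$$U(x_n)\oP(z_n(v))\to\Lambda(v),\qquad\frac{G(z_n(v))-a_n}{b_n}\to\Gamma(v)=h_\gamma\Bigl(\frac1{\Lambda(v)}\Bigr),\qquad F(z_n(u),z_n(v))\to\Phi(u,v).$$
The function $\Lambda$ is continuous and strictly decreasing, $c\le v\Lambda(v)\le1$, and
\begin{equation}\label{eq:star}
\Phi(u,v)=\orho(y(u,v)),\qquad y(u,v):=\frac{\Gamma(v)-\Gamma(u)}{u^\gamma}.
\end{equation}
The function $y(u,\cdot)$ maps $]u,\infty[$ onto $]0,y^*[$. If $\gamma\le0$, then $\theta(x)$ converges as $x\to\infty$.
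\end{lemma}

\begin{proof}
\emph{Step 1: extraction.} Start with $a_n=a(x_n)$ and $b_n=b(x_n)$. By Helly's theorem, the first two limits exist for all $v$ along a subsequence, with $\Gamma$ a priori $[-\infty,\infty]$-valued. For $x\le x'$ and $z\le z'$, all levels being in the natural order, we have $|F(x',z)-F(x,z)|\le\pr(S_x\le x')$ and $|F(x,z)-F(x,z')|\le\pr(S_z\le z')$. So, by Lemma \ref{lem:cont}, the third limit exists along a further subsequence, $\Phi$ is continuous and $\Phi(u,u)=1$. From (\ref{eq:sand}), (\ref{eq:hit}), (\ref{eq:c}) and $U(z-x)\ge U(z)-U(x)$ we get $c\le v\Lambda(v)\le1$ and
\begin{equation}\label{eq:bounds}
u\Lambda(v)\le\Phi(u,v)\le u/v,\qquad\Phi(u,v)\le u\Lambda(v')\quad\text{for }0<v'<v-u.
\end{equation}
Also $\Phi(u,v)/u$ is non-decreasing in $u$.

Let $V_u$ be a random variable with $\pr(V_u>v)=\Phi(u,v)$ for $v\ge u$. Its law has no atoms. Since $G$ is monotone, $(G(S_{z_n(u)})-a_n)/b_n$ converges in law to $\Gamma(V_u)$. On the other hand, we can go from $x_n$ to $z_n(u)$ in finitely many steps to each of which, by Lemma \ref{lem:cont}, the second part of Lemma \ref{lem:types} applies. Hence
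\begin{equation}\label{eq:type}
\Gamma(V_u)\stackrel{\rm Law}{=}A(u)+B(u)Y\qquad\text{for some }A(u)\in\re,\ B(u)>0.
\end{equation}
By (\ref{eq:bounds}), both $\{V_u>v\}$ and $\{V_u\le v\}$ have positive probability when $v>u$. So $\Gamma$ is finite, and it is not constant.

\emph{Step 2: the form of $\Gamma$.} As $u\downarrow0$, $\Phi(u,v)/u$ decreases to a limit $\Lambda^*(v)\in[\Lambda(v),\Lambda(v-)]$. For $y\in\re$ put $\Gamma^\leftarrow(y)=\sup\{v:\Gamma(v)\le y\}$ and $\Psi(y)=\Lambda^*(\Gamma^\leftarrow(y))$, with $\sup\emptyset=0$, $\Lambda^*(0)=\infty$ and $\Lambda^*(\infty)=0$. By (\ref{eq:type}),
$$\pr\bigl(A(1/k)+B(1/k)Y\le y\bigr)^k\xrightarrow[k\to\infty]{}e^{-\Psi(y)},\qquad y\in\re.$$
As $\Gamma$ is finite and not constant, the limit defines a proper non-degenerate law. By the Fisher--Tippett--Gnedenko theorem \cite[Theorem 1.1.3]{dHF}, it is an extreme value law, whose parameter $\gamma$ depends only on the law of $Y$. After an affine change of $(a_n,b_n)$ we may therefore assume that $\Psi:\re\to[0,\infty]$ is continuous and $\Psi(h_\gamma(v))=1/v$ for all $v>0$.

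By definition, $\Psi(\Gamma(v))\le\Lambda^*(v)\le\Psi(\Gamma(v)-)$. Thus $\Gamma=h_\gamma(1/\Lambda^*)$. The monotone function $\Lambda^*$ takes every value in $]0,\infty[$, so it is continuous, and then $\Lambda=\Lambda^*$. Continuity of $\Lambda$ at $1$, for a subsequence of an arbitrary sequence, proves (\ref{eq:UC}). In turn, (\ref{eq:UC}) shows that $\Lambda(v')/\Lambda(v)\to1$ uniformly as $v'/v\to1$.

\emph{Step 3: the functions $A$ and $B$.} The left endpoint of $V_u$ is $u$ and $\Gamma$ is continuous. So $Y$ has a finite left endpoint, which we move to $0$, and then $A(u)=\Gamma(u)$. By (\ref{eq:bounds}) and the last remark of Step 2, $\Phi(u,v)\sim u\Lambda(v)$ as $v\to\infty$. Hence $A(u)+B(u)y^*=h_\gamma(\infty)$ and, as $y\uparrow y^*$,
$$\orho(y)\sim u\Psi(A(u)+B(u)y)\sim\begin{cases}u\,(\gamma B(u)y)^{-1/\gamma},&\gamma>0,\\ u\,e^{-A(u)-B(u)y},&\gamma=0,\\ u\,(|\gamma|B(u)(y^*-y))^{1/|\gamma|},&\gamma<0.\end{cases}$$
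The left-hand side depends neither on $u$ nor on the sequence. So the same is true of $B(u)u^{-\gamma}$, and we rescale $Y$ to make $B(u)=u^\gamma$. If $\gamma=0$, the same is true of $ue^{-A(u)}=u\Lambda(u)$. If $\gamma<0$, the relation $A(u)=-u^\gamma y^*$ again determines $u\Lambda(u)$. Since $\Lambda(1)=\lim\theta(x_n)$ by (\ref{eq:UC}), $\theta$ converges in both cases.

\emph{Step 4: strict monotonicity.} Suppose that $\Gamma$ is constant on $[v_1,v_2]$, where $v_1<v_2$ and $v_1$ is minimal. We have $v_1>0$ because $\Lambda(0+)=\infty$. For $u<v_1$, $Y$ has an atom at $y(u,v_1)>0$ of mass at least $\Phi(u,v_1)-\Phi(u,v_2)$. As $u\uparrow v_1$ these positions tend to $0$, while the lower bound tends to $1-\Phi(v_1,v_2)>0$. This gives infinitely many atoms with masses bounded below, which is absurd. So $\Gamma$ is strictly increasing, and (\ref{eq:star}) follows from (\ref{eq:type}).
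\end{proof}

\begin{lemma}\label{lem:slow}
If $\limsup_{x\to\infty}\theta(x)=1$, then $U$ is slowly varying.
\end{lemma}

\begin{proof}
Put $\lambda=U(2x)/U(x)$. By (\ref{eq:hit}) and (\ref{eq:sand}), $\lambda-1\le1-\theta(2x)/\lambda$, that is, $(\lambda-1)^2\le1-\theta(2x)$. So it suffices to show that $\theta\to1$. For $\gamma\le0$ this is contained in Lemma \ref{lem:limit}.

Let $\gamma>0$. Apply Lemma \ref{lem:limit} to a sequence along which $\theta\to1$, so that $\Gamma(1)=1/\gamma$. The inequality $\Phi(1,v)\ge\Lambda(v)=(\gamma\Gamma(v))^{-1/\gamma}$ becomes
\begin{equation}\label{eq:gpd}
\orho(y)\ge(1+\gamma y)^{-1/\gamma}\ge1-y,\qquad y\ge0.
\end{equation}
Suppose now that $\theta(x_n)\to\Lambda(1)<1$ along another sequence. Put $K=(2/c)^\gamma/\gamma$ and fix $w>\max(2K,2)$. Then $0<\Gamma\le Kw^\gamma$ on $[w,2w]$. Cut $[w,2w]$ into $2N$ equal intervals $[u,v]$. At least $N$ of them satisfy $\Gamma(v)-\Gamma(u)\le Kw^\gamma/N$, and hence $1-\Phi(u,v)\le K/N$ by (\ref{eq:star}) and (\ref{eq:gpd}). For each of these, (\ref{eq:hit}) gives
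$$\liminf_{n\to\infty}\frac{U(z_n(v)-z_n(u))}{U(x_n)}\ge\frac{w/2N}{K/N}>1,$$
so that $z_n(v)-z_n(u)\ge x_n$ for large $n$. As $N$ is arbitrary, $(z_n(2w)-z_n(w))/x_n\to\infty$.

On the other hand $z_n(w)\ge2x_n$, so (\ref{eq:sand}) gives
$$0\le\int_{z_n(w)}^{z_n(2w)}\bigl(F(x_n,z)-U(x_n)\oP(z)\bigr)\dd z\le U(x_n)\int_{z_n(w)-x_n}^{z_n(w)}\oP(z)\dd z\le x_n.$$
The integrand therefore tends to $0$ at some points $z_n^*\in[z_n(w),z_n(2w)]$. Along a subsequence $U(z_n^*)/U(x_n)\to v\in[w,2w]$, and then $\Phi(1,v)=\Lambda(v)$. But $\gamma\Gamma(1)>1$, so (\ref{eq:star}) and (\ref{eq:gpd}) give
$$\Phi(1,v)\ge\bigl(1+\gamma\Gamma(v)-\gamma\Gamma(1)\bigr)^{-1/\gamma}>\Lambda(v).$$
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:reg}
If $\limsup_{x\to\infty}\theta(x)<1$, then $\oP$ is regularly varying at $\infty$ with index $-\beta$, for some $\beta\in\,]0,1[$.
\end{lemma}

\begin{proof}
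\emph{Step 1: return to the linear scale.} By (\ref{eq:hit}) and (\ref{eq:sand}), $U(3x)\ge(2-\theta(x))U(x)$. So there is an integer $K$ with $U(Kx)\ge2U(x)$ for large $x$. Take any $x_n\to\infty$, and a subsequence as in Lemma \ref{lem:limit} along which, in addition, $U(sx_n)/U(x_n)\to\cU(s)$ for all $s>0$. The limit is non-decreasing and subadditive, with $\cU(1)=1$ and $\cU(Ks)\ge2\,\cU(s)$. Hence it is positive and continuous, $\cU(0+)=0$ and $\cU(\infty)=\infty$. By (\ref{eq:UC}),
$$U(x_n)\oP(sx_n)\to\cP(s):=\Lambda(\cU(s)),$$
locally uniformly on $]0,\infty[$. Passing to the limit in (\ref{eq:comp}) gives
\begin{equation}\label{eq:lin}
\Phi(\cU(s),\cU(z))=\int_0^s\cP(z-w)\,\dd\,\cU(w),\qquad0<s<z.
\end{equation}

The function $\cU$ is strictly increasing. Indeed, suppose it is constant on $[s_1,s_2]$ with $s_1>0$ minimal, and take $s=s_1$ in (\ref{eq:lin}). The integral does not depend on $z\in\,]s_1,s_2[$. Since $\cP$ is monotone and continuous, neither does $\cP(z-w)$ for any $w\le s_1$ in the support of $\dd\,\cU$. For $w=s_1$ this contradicts $\cP(0+)=\infty$. It follows that $\cP$ is strictly decreasing, and that $\Phi(u,v)$ is continuously differentiable in $u\in\,]0,v[$, with derivative $\cP(\cU^{-1}(v)-\cU^{-1}(u))$.

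\emph{Step 2: a functional equation.} Let $u_0$ be a point where the monotone function $\Gamma$ is differentiable. For $v>u_0$,
$$\partial_uy(u_0,v)=-\bigl(u_0^{1-\gamma}\Gamma'(u_0)+\gamma y(u_0,v)\bigr)/u_0<0.$$
The sign is clear if $\gamma>0$. If $\gamma\le0$, it follows from $\Gamma(u)=h_\gamma(u/\Lambda(1))$. The continuous function $y(\cdot,v)$ thus maps neighbourhoods of $u_0$ onto neighbourhoods of $y(u_0,v)$, and (\ref{eq:star}) shows that $\orho$ is differentiable at that point. Letting $v$ vary, we see that $f=-\orho\,'$ exists and is continuous and positive on $]0,y^*[$. Then $\Gamma(u)=\Gamma(v)-u^\gamma\orho^{-1}(\Phi(u,v))$ is continuously differentiable, and we may differentiate (\ref{eq:star}) at every $u$. Put
$$\kappa(s)=\cU(s)^{1-\gamma}\Gamma'(\cU(s)),\qquad y_s(r)=y(\cU(s),\cU(s+r)).$$
The result is
\begin{equation}\label{eq:FE}
\bigl(\kappa(s)+\gamma y_s(r)\bigr)f(y_s(r))=\cU(s)\cP(r),\qquad r,s>0.
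\end{equation}
For each $s$, the map $r\mapsto y_s(r)$ is an increasing bijection of $]0,\infty[$ onto $]0,y^*[$. In particular $f_0(y):=(\kappa(1)+\gamma y)f(y)$ is strictly decreasing. We shall solve (\ref{eq:FE}) by letting $s\to\infty$.

\emph{Step 3: the coefficient $\kappa$.} Fix $\eta\in\re$. Subadditivity gives $\cU(s+\eta)/\cU(s)\to1$, and then $\cP(s+\eta)/\cP(s)\to1$ by (\ref{eq:UC}). We also have $c\le\cU\cP\le1$ and
$$y_s(r)=h_\gamma\Bigl(\frac1{\cU(s)\cP(s+r)}\Bigr)-h_\gamma\Bigl(\frac1{\cU(s)\cP(s)}\Bigr).$$
So $y_s(r)\to0$ for each fixed $r$, and $y_s(Ks)$ changes by $o(1)$ when $s$ is replaced by $s+\eta$. By (\ref{eq:bounds}), $c/(K+1)\le\orho(y_s(Ks))\le1/2$. Thus $y_s(Ks)$ stays in a compact interval $[y_1,y_2]\subset\,]0,y^*[$. Solving (\ref{eq:FE}) for $\kappa(s)$ with $r=Ks$, we conclude that $\kappa(s+\eta)-\kappa(s)\to0$.

Every $y\le y_1$ equals $y_s(r)$ for some $r\le Ks$, so $(\kappa(s)+\gamma y)f(y)\ge\cU(s)\cP(Ks)\ge c/K$. Since $f$ is integrable, we can choose such a $y$ with $|\gamma|yf(y)<c/2K$. Hence $\inf_s\kappa(s)>0$. Consequently $f_0\sim\kappa(1)f$ at $0$, and (\ref{eq:FE}) yields
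\begin{equation}\label{eq:ratio}
\lim_{s\to\infty}\frac{f_0(y_{s+\eta}(r'))}{f_0(y_s(r))}=\frac{\cP(r')}{\cP(r)},\qquad r,r'>0,\ \eta\in\re.
\end{equation}

\emph{Step 4: conclusion.} If $r'<r$, the limit in (\ref{eq:ratio}) exceeds $1$, so $y_{s+\eta}(r')<y_s(r)$ for large $s$. Consider the increments $D_s(r)=\Gamma(\cU(s+r))-\Gamma(\cU(s))=\cU(s)^\gamma y_s(r)$. We have just shown that
$$\limsup_{s\to\infty}D_{s+\eta}(r')/D_{s+\eta'}(r)\le1\qquad\text{for }r'<r\text{ and }\eta,\eta'\in\re.$$
Let $r_1,r_2>0$ and let $k,l$ be positive integers with $r_1/k<r_2/l$. Cutting $[s,s+r_1]$ into $k$ equal parts and $[s,s+r_2]$ into $l$ equal parts gives $\limsup D_s(r_1)/D_s(r_2)\le k/l$. Letting $k/l\downarrow r_1/r_2$ and exchanging the roles of $r_1$ and $r_2$, we obtain $y_s(r)/y_s(1)\to r$.

By (\ref{eq:ratio}), the monotonicity of $f_0$ and the continuity of $\cP$, it follows that $f_0(ry_s(1))/f_0(y_s(1))\to\cP(r)/\cP(1)$. The function $s\mapsto y_s(1)$ is continuous and positive and tends to $0$. Therefore
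$$\lim_{y\downarrow0}\frac{f(ry)}{f(y)}=\frac{\cP(r)}{\cP(1)},\qquad r>0.$$
So $f$ is regularly varying at $0$, with an index $-\beta$ that does not depend on the sequence $x_n$, and $\cP(r)=\cP(1)r^{-\beta}$. Every sequence thus has a subsequence along which $\oP(rx_n)/\oP(x_n)\to r^{-\beta}$, which is the claimed regular variation. We have $\beta>0$ because $\cP$ is strictly decreasing. If $\beta\ge1$, then $x\oP(x)/m(x)\to0$, contrary to (\ref{eq:c}).
\end{proof}

By Lemmas \ref{lem:slow} and \ref{lem:reg}, under (\ref{eq:c}) the exponent $\phi$ is regularly varying at $0$ with an index in $[0,1[$. The proof of Proposition \ref{prop:2} is complete.\qed

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:3}

Put $G=g\circ\exp$ and $x=\alpha^{-1}\log t$. The sets $\{z:G(z)\le s\}$ are half-lines. So when $\er(H_1)=\infty$, Proposition \ref{prop:1} shows that (\ref{eq:main}) and (\ref{eq:hyp}) are equivalent, with the same $Y$. We use the Dynkin--Lamperti theorem in the following form, see \cite[Theorem III.6]{Be} and \cite[Corollary 1]{Ri}: $S_x/x$ converges in law in $[1,\infty]$ if and only if $\phi$ is regularly varying at $0$, and the limit is $\infty$, $1/Z_\beta$ or $1$ according as $\beta=0$, $0<\beta<1$ or $\beta=1$.

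\begin{proof}[Proof of Theorem \ref{th:2}(a)]
First, $U(S_x)/U(x)$ converges in law to $W_\beta$. For $\beta>0$ this follows from the Dynkin--Lamperti theorem and the regular variation of $U$. For $\beta=0$ it follows from $U(x)\oP(z)\le F(x,z)\le U(x)/U(z)$ and $\theta\to1$.

Assume (\ref{eq:erv}). By monotonicity it holds locally uniformly in $v$. Since $g_*(U(z)-1)\le G(z)\le g_*(U(z))$, we get
$$\frac{G(S_x)-g_*(U(x))}{\ell(U(x))}\xrightarrow[x\to\infty]{\rm Law}h_\gamma(W_\beta)-h_\gamma(1).$$
So $g$ is admissible, and the convergence of types theorem identifies $Y$. The choice $G(z)=h_\gamma(U(z\vee1))$ shows that every $\gamma$ occurs.

Conversely, let $g$ be admissible. Since $\theta$ has a positive limit $\theta_\infty$, Lemma \ref{lem:limit} applies, with $\Gamma(v)=h_\gamma(v/\theta_\infty)$. Given $u_n\to\infty$, apply it to $x_n=\Ui(u_n)$, so that $U(x_n)\sim u_n$. Along a subsequence, $(g_*(vu_n)-a_n)/b_n\to h_\gamma(v/\theta_\infty)$. As $\gamma$ does not depend on the sequence, (\ref{eq:erv}) holds with $\ell(u)=(g_*(2u)-g_*(u))/(h_\gamma(2)-h_\gamma(1))$ for large $u$.
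\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}(b)]
By Proposition \ref{prop:2}, we need only construct a limit with two values, of given masses $p$ and $1-p$. We use a theorem of Uchiyama \cite[Corollary 2 and the sentence following it]{Uc}. If a law on $[0,\infty[$ has infinite mean and a slowly varying truncated mean $L$, then its renewal measure gives to $[z,z+h[$ a mass asymptotic to $h/L(z)$, where $h>0$ is arbitrary in the non-arithmetic case and is the span otherwise. Away from $0$, $U$ is the renewal measure of the law of $H$ at an independent standard exponential time. By Karamata's theorem, the truncated mean of this law is asymptotic to $m$.

Let $r=r(x)\le x$ tend to $\infty$. In the formula (\ref{eq:comp}) for $F(x,x+r)$, the range $w\le x/2$ contributes at most $\theta(x/2)=o(1)$. Cutting the remaining range into intervals of length $h$, we obtain
\begin{equation}\label{eq:unif}
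F(x,x+r)=\frac{m(x/2+r)-m(r)}{m(x)}+o(1)=1-\frac{m(r)}{m(x)}+o(1).
\end{equation}
This is Erickson's uniform limit law \cite{Er}. For $q\in\,]0,1[$ and large $x$, define the increasing function $w_q(x)=m^{-1}(q\,m(x))$. Since $m$ is slowly varying, $w_{q'}(x)/w_q(2x)\to\infty$ whenever $q<q'$. Let $J(z)=\int_{z_0}^{z\vee z_0}\dd s/w_p(s)$ for a large $z_0$, and take $q<p<q'$. By (\ref{eq:unif}), with probability tending to $q$ we have $S_x-x\le w_q(x)$, and then
$$J(S_x)-J(x)\le w_q(x)/w_p(x)\to0.$$
With probability tending to $1-q'$ we have $S_x-x>w_{q'}(x)$, and then
$$J(S_x)-J(x)\ge w_{q'}(x)/w_p(2x)\to\infty.$$
Let $q$ and $q'$ tend to $p$. For $G=-e^{-J}$, we see that $e^{J(x)}G(S_x)$ converges in law to a variable equal to $-1$ with probability $p$ and to $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Assume first that $\er(H_1)=\infty$. By Proposition \ref{prop:1}, (ii) is equivalent to the convergence in law of $(S_x/x-1)/\alpha$, and hence to (i). For $0<\beta<1$ the limit is $(1/Z_\beta-1)/\alpha$, whose density is (\ref{eq:density}). Proposition \ref{prop:2} shows that (iii) implies (i), and Theorem \ref{th:2} gives the converse.

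Assume now that $\er(H_1)<\infty$. Then (i) holds with $\beta=1$, and we must prove (ii) with $V=0$. By scaling we take $y=1$. If $\xi$ is not arithmetic, this follows from \cite[Theorem 4]{CKPR}. Otherwise $\xi$ is a compound Poisson process, of rate $\lambda$ say, and a holding time of $X$ at $e^z$ is exponential with rate $\lambda e^{-\alpha z}$. The overshoots $S_x-x$ are tight. Fix $\epsilon\in\,]0,1/2[$ and put $x_i=(1+i\epsilon)\alpha^{-1}\log t$.

With probability tending to $1$, $S_{x_1}\le x_2$ and the holding time that begins at $C_{\varsigma_{x_1}}$ exceeds $t$. In that case $t<C_{\varsigma_{x_2}}$ and $\log X(t)\le x_2$. Next, let $\sigma$ be the holding time that begins at $C_{\varsigma_{x_{-1}}}$. By (\ref{eq:occ}), $\er(C_{\varsigma_{x_{-1}}})=O(t^{1-\epsilon})$, so this holding period ends before $t$ with probability tending to $1$. Given the jump chain and the other holding times, $\sigma$ has a density bounded by $\lambda t^{\epsilon-1}$. Integrating over $\sigma$ and using (\ref{eq:occ}) again, we get
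\begin{align*}
\p_1(\log X(t)\le x_{-2})&\le o(1)+\lambda t^{\epsilon-1}\,\er\int_0^{\varsigma_{x_2}}e^{\alpha\xi_s}1_{\{\xi_s\le x_{-2}\}}\dd s\\
&=o(1)+O\bigl(t^{\epsilon-1}\,t^{1-2\epsilon}\,U(x_2)\bigr).
\end{align*}
This tends to $0$ because $U(x_2)=O(\log t)$. Hence $\log X(t)/\log t\to1/\alpha$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
Regular variation with an index in $]0,1[$ is sufficient, by Theorem \ref{th:1}. Conversely, if $g(z)=\log z$ or $g(z)=z$ is admissible, then $\phi$ is regularly varying, and $\beta<1$ because $g$ is unbounded. So (\ref{eq:erv}) holds. It implies that $(g_*(4u)-g_*(2u))/(g_*(2u)-g_*(u))\to2^\gamma$, so $g_*$ grows at most polynomially. This excludes $g_*=\exp\Ui$, since $U(x)=O(x)$. It also excludes $g_*=\Ui$ when $\beta=0$.
\end{proof}

\section{Final comments}\label{sec:4}

Proposition \ref{prop:1} explains why the downward movements of $\xi$ matter only through $H$. The clock $C$ runs so slowly at low levels that, when $\er(H_1)=\infty$, the excursions of $X$ below its supremum are not seen at a fixed large time. For example, let $\xi$ be strictly stable with index $\delta$ and positivity parameter $\varrho\in\,]0,1[$, where $\delta\varrho<1$. Then $\liminf X(t)=0$ and $\limsup X(t)=\infty$ almost surely, and yet (\ref{eq:density}) holds with $\beta=\delta\varrho$, exactly as for an increasing process.

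Proposition \ref{prop:2} includes compound Poisson subordinators. It therefore applies to every renewal process with infinite mean, arithmetic or not: some monotone function of the first renewal epoch after $x$ has a non-degenerate limit law under an affine normalization if and only if the renewal function is regularly varying.

Two points are not addressed here. For $\beta=1$ we have determined the limit laws, but not all the admissible functions. For arithmetic $\xi$ with $\er(H_1)<\infty$ we have proved (i) and (ii) of Theorem \ref{th:1}, but we make no claim about (iii).

\end{document}
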